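\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Herglotz wave functions with densities in $H^{\alpha,p}(\Sp)$]{Herglotz wave functions with densities in $L^p$ Sobolev spaces and the Hartman--Wilcox condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

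\begin{abstract}
We describe the entire solutions $u$ of the Helmholtz equation in $\R^d$ that are Fourier extensions of distributions in $H^{\alpha,p}(\Sp)$, for every real $\alpha$ and every $1<p<\infty$. Barcel\'o, Folch-Gabayet, Luque, P\'erez-Esteva and Vilela treated $p=2$ by means of operators in the angular variable. Our description is a square function that uses $u$ on one ray at a time. For $p=2$ we show that, at every order of smoothness, the integrals of $|u|^2$ over concentric balls are enough. These two results extend to convex hypersurfaces and to arbitrary compact submanifolds, respectively. We then prove that a description by a growth condition exists if and only if either $p=2$ and $\alpha\le0$, or $\alpha=0$ and $p\ge2$. Finally, the direct $L^p$ analogue of the Hartman--Wilcox theorem holds if and only if $p=2$, or $d=2$ and $p>2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

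Let $d\ge2$. The Fourier extension of a distribution $\phi$ on the unit sphere is the function
\[
\E\phi(x)=\int_{\Sp}e^{-ix\cdot\xi}\phi(\xi)\,d\sigma(\xi),\qquad x\in\R^d,
\]
where the integral stands for the duality. It satisfies $\Delta u+u=0$ in all of $\R^d$. Functions with this property will be called \emph{entire solutions}, and those of the form $\E\phi$ with $\phi\in L^2(\Sp)$ are the Herglotz wave functions.

A Herglotz wave function can be recognized from its size. Write $B_R=\{|x|<R\}$ and
\[
h_u(R):=\frac1R\int_{B_R}|u(x)|^2dx,\qquad \|u\|_A^2:=\sup_{R>0}h_u(R).
\]
Hartman and Wilcox \cite{HW} showed that an entire solution is a Herglotz wave function exactly when $\|u\|_A<\infty$, and that
\begin{equation}\label{HW}
\|\E\phi\|_A\sim\|\phi\|_{L^2(\Sp)}.
\end{equation}
Agmon and H\"ormander \cite{AH} extended this to submanifolds, and Agmon \cite{Ag} represented solutions of faster growth by densities of negative order. A description of Herglotz wave functions by a weighted norm of $u$ and of its spherical gradient was found in \cite{AFP,PV}.

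Barcel\'o, Folch-Gabayet, Luque, P\'erez-Esteva and Vilela considered the whole scale $H^\alpha(\Sp)$, $\alpha\in\R$. Let $\jp x=(1+|x|^2)^{1/2}$, and let $\mathcal L=I+(-\Delta_S)^{1/2}$ act on the angular variable. They proved in \cite[Theorem 1.2]{BFLPV} that an entire solution lies in $\E(H^\alpha(\Sp))$ if and only if
\begin{equation}\label{source}
\int_{\R^d}|\mathcal L^{\alpha+1}u(x)|^2\jp x^{-3}dx<\infty.
\end{equation}
They also gave conditions in terms of $\|\cdot\|_A$, applied to the spherical square functions of \cite{BLP} when $\alpha>0$ and to a spherical fractional integral of $u$ when $\alpha<0$. In each case the smoothness is measured by an operator on the sphere that commutes with $\E$, and the proofs rest on orthogonality. Outside $L^2$ there are many one-sided estimates for $\E$; see \cite{BS} for large spheres, \cite{BN} for lines and \cite{SS} for Besov densities.

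In this paper we obtain characterizations for all $p$ that need no operator on the sphere, and we determine when a condition on the size of $u$ is enough. The Sobolev spaces $H^{\alpha,p}$ and the Besov spaces $B^\alpha_{p,q}$ are recalled in Subsection \ref{prel}. We write $L^q_*=L^q((0,1),dt/t)$.

\begin{definition}
For $\alpha\in\R$ and $1<p<\infty$ we set $\W^{\alpha,p}:=\E(H^{\alpha,p}(\Sp))$.
\end{definition}

Our first characterization uses averages of $u$ along rays. Fix any nonzero $\psi\in C_c^\infty(0,\infty)$ and put
\[
F_u(t,\theta):=\int_0^\infty\psi(tr)\,e^{ir}r^{\frac{d-1}2}u(r\theta)\,\frac{dr}r,\qquad t>0,\ \theta\in\Sp .
\]
Derivatives in $t$ fall only on $\psi$, so no derivative of $u$ occurs in the next statement.

\begin{theorem}\label{rays}
Let $\alpha\in\R$, let $k\ge0$ be an integer with $2k>\alpha$, and let $u$ be an entire solution. Set $Gu(t,\theta):=t^{k-\alpha/2}\partial_t^kF_u(t,\theta)$.
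\begin{enumerate}
\item Let $1<p<\infty$. Then $u\in\W^{\alpha,p}$ if and only if $Gu\in L^p(\Sp;L^2_*)$. In that case, with $u=\E\phi$,
\[
\|\phi\|_{H^{\alpha,p}}\sim\|u\|_{L^2(B_1)}+\Big\|\Big(\int_0^1|Gu(t,\cdot)|^2\frac{dt}t\Big)^{1/2}\Big\|_{L^p(\Sp)}.
\]
\item Let $1\le p,q\le\infty$. Then $u=\E\phi$ with $\phi\in B^\alpha_{p,q}(\Sp)$ if and only if $Gu\in L^q_*(L^p(\Sp))$. In that case
\[
\|\phi\|_{B^\alpha_{p,q}}\sim\|u\|_{L^2(B_1)}+\|Gu\|_{L^q_*(L^p)}.
\]
\end{enumerate}
\end{theorem}

When $p=2$ the phase of $u$ can be discarded too. Consider the Gaussian means
\begin{equation}\label{mass}
m_u(t):=t^{1/2}\int_{\R^d}|u(x)|^2e^{-t|x|^2}dx=\int_0^\infty h_u(R)\,\omega(tR^2)\frac{dR}R,
\end{equation}
where $\omega(s)=2s^{3/2}e^{-s}$. They are finite for every $t>0$ whenever $u=\E\phi$. By the Hartman--Wilcox theorem, $\phi\in L^2$ if and only if $m_u$ is bounded near $0$. Our second characterization says that every other order of smoothness of $\phi$ can also be read from $m_u$ near $0$.

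\begin{theorem}\label{modulus}
Let $k\ge0$ be an integer and let $u$ be an entire solution with $m_u(t)<\infty$ for all $t>0$.
\begin{enumerate}
\item Let $\alpha<k$ and $1\le q\le\infty$. Then $u=\E\phi$ with $\phi\in B^\alpha_{2,2q}(\Sp)$ if and only if $t^{k-\alpha}m_u^{(k)}\in L^q_*$, and
\[
\|\phi\|_{B^\alpha_{2,2q}}^2\sim m_u(1)+\|t^{k-\alpha}m_u^{(k)}\|_{L^q_*}.
\]
In particular, $u\in\W^{\alpha,2}$ if and only if $\int_0^1t^{k-\alpha-1}|m_u^{(k)}(t)|\,dt<\infty$.
\item $u=\E\phi$ with $\phi\in H^k(\Sp)$ if and only if $m_u^{(k)}$ is bounded on $(0,1)$, and
\[
\|\phi\|_{H^k}^2\sim m_u(1)+\sup_{0<t<1}|m_u^{(k)}(t)|.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The case $k=0$ reaches only nonpositive orders. It is a dual form of the trace theorem, in the line of \cite{AH,Ag}, and we do not claim it as new. It does identify the condition
\[
\sup_{R>0}\frac1R\int_{B_R}|u|^2\jp x^{-2\beta}dx<\infty,\qquad\beta>0,
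\]
which in \cite[Propositions 1.9 and 1.10]{BFLPV} is located only up to half a derivative. This condition is equivalent to $m_u(t)=O(t^{-\beta})$ as $t\to0$, hence to $u\in\E(B^{-\beta}_{2,\infty})$.
\end{remark}

For small positive orders the Gaussian is not needed, and the smoothness of $\phi$ is the speed at which the Hartman--Wilcox means converge.

\begin{proposition}\label{rate}
Let $0<\alpha<1/2$. An entire solution $u$ belongs to $\W^{\alpha,2}$ if and only if, for some constant $c$,
\begin{equation}\label{ratecond}
\int_1^\infty|h_u(R)-c|\,R^{2\alpha-1}dR<\infty.
\end{equation}
For $\alpha\ge1/2$ this condition fails even for $u=\E1$.
\end{proposition}

Unlike $\|u\|_A<\infty$, the conditions above use cancellation in general. To decide when this is unavoidable we need a broad notion of growth condition.

\begin{definition}
A \emph{growth norm} is a map $\cN:C(\R^d)\to[0,\infty]$ such that $\cN(cf)=|c|\cN(f)$ and
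\[
|f|\le\sum_{j=1}^\infty|f_j|\ \text{ on }\R^d\quad\Longrightarrow\quad\cN(f)\le\sum_{j=1}^\infty\cN(f_j).
\]
It \emph{describes} $\W^{\alpha,p}$ if this space is the set of entire solutions with $\cN(u)<\infty$, and $\cN(\E\phi)\sim\|\phi\|_{H^{\alpha,p}}$.
\end{definition}

Weighted Lebesgue norms with arbitrary weights, mixed norms and Morrey norms such as $\|\cdot\|_A$ are all growth norms.

\begin{theorem}\label{growth}
Let $\alpha\in\R$ and $1<p<\infty$. There is a growth norm that describes $\W^{\alpha,p}$ if and only if
\[
p=2\ \text{ and }\ \alpha\le0,\qquad\text{or}\qquad\alpha=0\ \text{ and }\ p\ge2.
\]
\end{theorem}

\begin{remark}
Since $\mathcal L^{\alpha+1}$ maps $\W^{\alpha,p}$ isomorphically onto $\W^{-1,p}$, the characterization \eqref{source} amounts to the fact that a weighted $L^2$ norm describes $\W^{-1,2}$. By Theorem \ref{growth}, if $p\ne2$ then no growth norm of $\mathcal L^{\alpha+1}\E\phi$ is equivalent to $\|\phi\|_{H^{\alpha,p}}$. Thus \eqref{source} cannot be carried to $p\neq2$ by changing the exponent and the weight. We do not decide whether, for the excluded pairs with $p\ne2$, there is a non-monotone condition on $|u|$ like that of Theorem \ref{modulus}.
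\end{remark}

For $\alpha=0$ the most direct candidate is
\[
\|u\|_{A,p}:=\sup_{R>0}\Big\|\Big(\frac1R\int_0^R|u(r\,\cdot)|^2r^{d-1}dr\Big)^{1/2}\Big\|_{L^p(\Sp)},
\]
which equals $\|u\|_A$ when $p=2$. Here the answer depends on the dimension.

\begin{theorem}\label{HWp}
Let $1<p<\infty$. The norm $\|\cdot\|_{A,p}$ describes $\W^{0,p}$ if and only if $p=2$, or $d=2$ and $p>2$.
\end{theorem}

Our first two theorems do not depend on the symmetry of the sphere. Let $\Sigma\subset\R^d$ be a smooth compact submanifold without boundary, of dimension $1\le n\le d-1$, and define $\E_\Sigma$ in the same way as $\E$.

\begin{theorem}\label{general}
Let $\phi$ be a distribution on $\Sigma$ and $u=\E_\Sigma\phi$.
\begin{enumerate}
\item Suppose that $\Sigma$ bounds a convex body and has positive Gaussian curvature, and let $\nu$ be the outer unit normal. Then the criteria and norm equivalences of Theorem \ref{rays} hold on $\Sigma$, with
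\[
F_u(t,\xi):=\int_0^\infty\psi(tr)\,e^{ir\nu(\xi)\cdot\xi}\,r^{n/2}u(r\nu(\xi))\frac{dr}r .
\]
\item For every $\Sigma$, the criteria and norm equivalences of Theorem \ref{modulus} hold on $\Sigma$, with $m_u(t):=t^{(d-n)/2}\int|u|^2e^{-t|x|^2}dx$.
\end{enumerate}
\end{theorem}

After fixing notation we give the proofs in Section 2. Three lemmas, on symbols, on Bessel functions and on random sums, are proved in the Appendix.

\subsection{Preliminary notions and notation}\label{prel}
We always write $n=\dim\Sigma$, so $n=d-1$ for the sphere. Let $\Delta_\Sigma$ be the Laplace--Beltrami operator, $\Lambda=(I-\Delta_\Sigma)^{1/2}$, and $(\cdot,\cdot)$ the $L^2(\Sigma)$ product. Let $I=\sum_{j\ge0}\Pi_j$ be a smooth Littlewood--Paley decomposition, with $\Pi_j$ localized at $\Lambda\sim2^j$. Then
\[
\|\phi\|_{H^{\alpha,p}}=\|\Lambda^\alpha\phi\|_p,\qquad
\|\phi\|_{B^\alpha_{p,q}}=\big\|(2^{j\alpha}\|\Pi_j\phi\|_p)_j\big\|_{\ell^q},
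\]
and $H^\alpha=H^{\alpha,2}=B^\alpha_{2,2}$. We denote by $\Psi^m$ the pseudodifferential operators on $\Sigma$ of order $m$ and type $(1,0)$. They map $H^{s+m,p}$ to $H^{s,p}$ for $1<p<\infty$, and $B^{s+m}_{p,q}$ to $B^s_{p,q}$ for $1\le p,q\le\infty$. See \cite{St,Tr} for this and for the symbolic calculus.

Let $X$ and $X_0$ be two of these spaces, with $X$ compactly embedded in $X_0$. The map $\phi\mapsto\E_\Sigma\phi|_{B_1}$ is continuous on $X_0$, and it is injective because $\E_\Sigma\phi$ is analytic. Hence Ehrling's lemma gives, for every $\eps>0$,
\begin{equation}\label{ehrling}
\|\phi\|_{X_0}\le\eps\|\phi\|_X+C_\eps\|\E_\Sigma\phi\|_{L^2(B_1)},\qquad\phi\in X.
\end{equation}

We say that a family of operators $(A_t)_{0<t\le1}$ belongs to $\A^m$ if $\{t^LA_t\}$ is bounded in $\Psi^{m-2L}$ for every $L\ge0$. This means that the kernels are uniformly smooth away from the diagonal and that the local symbols satisfy
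\begin{equation}\label{class}
|\partial_x^\beta\partial_\zeta^\gamma a_t(x,\zeta)|\le C_{\beta,\gamma,L}\,\jp\zeta^{m-|\gamma|}(1+t\jp\zeta^2)^{-L}.
\end{equation}
Applying the calculus to $t^LA_t$, we see that $A_t^*A_t\in\A^{2m}$, with symbol $|a_t|^2$ modulo symbols of class $\A^{2m-1}$. Integrating \eqref{class}, we also get
\begin{equation}\label{integrate}
A_t\in\A^m,\quad s>0\quad\Longrightarrow\quad\int_0^1t^sA_t\frac{dt}t\in\Psi^{m-2s}.
\end{equation}

If $Y$ is a spherical harmonic of degree $\ell$ and $\mu(\ell)=\ell+\frac{d-2}2$, then
\begin{equation}\label{FH}
\E Y(r\theta)=(2\pi)^{d/2}(-i)^\ell r^{-\frac{d-2}2}J_{\mu(\ell)}(r)Y(\theta).
\end{equation}
Each spherical harmonic component of an entire solution has this form. We also use that an entire solution for which $h_u$ grows at most polynomially is the extension of a distribution \cite[Corollary 1.11]{BFLPV}.

The constants in $\lesssim$ and $\sim$ may depend on $d$, $\Sigma$, the indices and fixed auxiliary functions such as $\psi$.

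\section{Proofs}

Both $F_u$ and $m_u$ are given by kernels that concentrate at distance $\sqrt t$ from the diagonal of $\Sigma$. This lets us adapt the classical descriptions of function spaces by local means and by the heat semigroup (see \cite{Tr}). Gaussian means of $|u|^2$ were used at order zero by Strichartz \cite{Str}. What we need about the kernels is contained in the following lemma, proved in the Appendix.

\begin{lemma}\label{symbol}
Let $\rho\in C^\infty(\Sigma\times\Sigma)$ satisfy $\rho(\xi,\eta)\sim|\xi-\eta|^2$, and let $Q_\xi$ be the positive quadratic form on $T_\xi\Sigma$ with $\rho(\xi,\exp_\xi w)=Q_\xi(w)+O(|w|^3)$. Let $F\in C^\infty([0,\infty))$ decrease rapidly together with all its derivatives, and let $b\in C^\infty([0,1]\times\Sigma\times\Sigma)$ satisfy $b(0,\xi,\xi)=1$. Define
\[
T_t\phi(\xi)=t^{-n/2}\int_\Sigma F\big(\rho(\xi,\eta)/t\big)\,b(t,\xi,\eta)\phi(\eta)\,d\sigma(\eta).
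\]
Then $\partial_t^kT_t\in\A^{2k}$ for every $k\ge0$. Modulo $\A^{2k-1}$ its symbol is $\partial_t^k[a^0(\xi,\sqrt t\,\zeta)]$, where
\[
a^0(\xi,\zeta)=\int_{T_\xi\Sigma}F(Q_\xi(w))\,e^{iw\cdot\zeta}dw.
\]
\end{lemma}

\emph{Proof of Theorem \ref{rays} and of Theorem \ref{general}(1).}
We begin with $u=\E_\Sigma\phi$, where $\phi$ is a distribution. Then $F_u(t,\cdot)=T_t\phi$, with $b=1$ and
\[
\rho(\xi,\eta)=\nu(\xi)\cdot(\xi-\eta),\qquad F(y)=\int_0^\infty\psi(s)s^{n/2-1}e^{isy}ds .
\]
Convexity and positive curvature give $\rho\sim|\xi-\eta|^2$. So $Gu=t^{k-\alpha/2}A_t\phi$ with $A_t:=\partial_t^kT_t\in\A^{2k}$.

We first bound $Gu$. Since $2k>\alpha$, \eqref{class} gives
\[
\big\|t^{k-\alpha/2}\partial_x^\beta\partial_\zeta^\gamma a_t(x,\zeta)\big\|_{L^2_*}\lesssim\jp\zeta^{\alpha-|\gamma|}.
\]
Thus $\phi\mapsto Gu$ is a pseudodifferential operator of order $\alpha$ whose symbol takes values in the Hilbert space $L^2_*$. After localizing and expanding the symbol in a Fourier series in $x$, the Hilbert-valued Mikhlin theorem \cite[Theorem 6.1.6]{BL} yields
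\begin{equation}\label{upperH}
\|Gu\|_{L^p(L^2_*)}\lesssim\|\phi\|_{H^{\alpha,p}},\qquad1<p<\infty.
\end{equation}
Next, operators in $\Psi^m$ map $B^m_{p,1}$ to $L^p$ for $1\le p\le\infty$. Applying this to $A_t$ and to $t^LA_t$, we find
\[
\|t^{k-\alpha/2}A_t\Pi_j\phi\|_p\lesssim(t4^j)^{k-\alpha/2}(1+t4^j)^{-L}\,2^{j\alpha}\|\Pi_j\phi\|_p .
\]
Taking $L$ large, summing in $j$ and using Young's inequality, we obtain
\begin{equation}\label{upperB}
\|Gu\|_{L^q_*(L^p)}\lesssim\|\phi\|_{B^\alpha_{p,q}},\qquad1\le p,q\le\infty.
\end{equation}

For the converse we introduce
\[
P:=\int_0^1t^{2k-\alpha}A_t^*A_t\,\frac{dt}t,
\]
which belongs to $\Psi^{2\alpha}$ by \eqref{integrate}. We claim that $P$ is elliptic. Define $\Phi$ by $\Phi(|\zeta|^2)=\int_{\R^n}F(|w|^2)e^{iw\cdot\zeta}dw$. As $F$ is a nonzero entire function, $\Phi\not\equiv0$. Since $\Phi$ tends to $0$ at infinity, also $\Phi^{(k)}\not\equiv0$ on $(0,\infty)$. If $Q_\xi^*$ denotes the dual form, then $a^0(\xi,\zeta)=(\det Q_\xi)^{-1/2}\Phi(Q_\xi^*(\zeta))$. Hence, for $|\zeta|\geq1$ and up to terms of order $2\alpha-1$, the symbol of $P$ is
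\[
\int_0^1t^{2k-\alpha}\big|\partial_t^k[a^0(\xi,\sqrt t\,\zeta)]\big|^2\frac{dt}t
=\frac{Q_\xi^*(\zeta)^\alpha}{\det Q_\xi}\int_0^{Q_\xi^*(\zeta)}s^{2k-\alpha}|\Phi^{(k)}(s)|^2\frac{ds}s .
\]
This is $\gtrsim|\zeta|^{2\alpha}$ for large $\zeta$, which proves the claim.

The integral defining $P$ converges absolutely in $\Psi^{4k}$. Therefore, for every distribution $\phi$ and every smooth $g$,
\[
(P\phi,g)=\int_0^1\big(Gu(t,\cdot),G\E_\Sigma g(t,\cdot)\big)\frac{dt}t .
\]
By H\"older's inequality and \eqref{upperH} with exponent $p'$,
\[
|(P\phi,g)|\lesssim\|Gu\|_{L^p(L^2_*)}\|g\|_{H^{\alpha,p'}}.
\]
So if $Gu\in L^p(L^2_*)$, then $P\phi\in H^{-\alpha,p}$. A parametrix for $P$ shows that $\phi\in H^{\alpha,p}$ and
\[
\|\phi\|_{H^{\alpha,p}}\lesssim\|Gu\|_{L^p(L^2_*)}+\|\phi\|_{H^{\alpha-1,p}}.
\]
By \eqref{ehrling} the last term may be replaced by $\|u\|_{L^2(B_1)}$. For Besov spaces we use \eqref{upperB} with exponents $p',q'$ to get $\|P\phi\|_{B^{-\alpha}_{p,q}}\lesssim\|Gu\|_{L^q_*(L^p)}$, and conclude in the same way.

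It remains to see that, on the sphere, an entire solution $u$ satisfying one of the two conditions is the extension of a distribution. Let $w_j(g)=c_j(d+\operatorname{tr}g)^j$, normalized to be a probability density on $SO(d)$, and put
\[
u_j(x)=\int_{SO(d)}w_j(g)\,u(g^{-1}x)\,dg .
\]
The $w_j$ form an approximate identity, so $u_j\to u$ locally uniformly. They are polynomials, so each $u_j$ has only finitely many spherical harmonic components. By \eqref{FH}, $u_j=\E\phi_j$ with $\phi_j$ smooth. Since $G$ commutes with rotations, Minkowski's inequality and the estimates already proved show that $(\phi_j)$ is bounded in $H^{\alpha,p}$, or in $B^\alpha_{p,q}$. A subsequence converges to a distribution $\phi$, and $u=\E\phi$.
\hfill$\Box$

\medskip
\emph{Proof of Theorem \ref{modulus} and of Theorem \ref{general}(2).}
Let $u=\E_\Sigma\phi$. Computing the Fourier transform of the Gaussian, we find $m_u(t)=c_0(T_t\phi,\phi)$, where $c_0=\pi^{d/2}(4\pi)^{n/2}$ and $T_t$ has kernel $(4\pi t)^{-n/2}e^{-|\xi-\eta|^2/4t}$.

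We compare $T_t$ with the heat semigroup. By the Minakshisundaram--Pleijel expansion \cite[Theorem 2.30]{BGV} and Borel's lemma, the kernel of $e^{t\Delta_\Sigma}$ is $(4\pi t)^{-n/2}e^{-\rho/4t}b$ plus a function that is smooth on $[0,1]\times\Sigma\times\Sigma$. Here $\rho$ and $b$ are as in Lemma \ref{symbol}, and $\rho$ is the squared geodesic distance near the diagonal. The two families have the same $F$ and the same $Q_\xi$, so
\[
D_t:=\partial_t^k(T_t-e^{t\Delta_\Sigma})\in\A^{2k-1}.
\]
For every integer $L\geq 0$ the operators $(1+t\Lambda^2)^LD_t(1+t\Lambda^2)^L$ are then bounded in $\Psi^{2k-1}$, as one sees by expanding the powers. They map $H^{k-1/2}$ to its dual uniformly in $t$. This gives, for $0<t\le1$,
\begin{equation}\label{compare}
\Big|\frac{(-1)^k}{c_0}m_u^{(k)}(t)-H(t)\Big|\lesssim E(t),
\end{equation}
where
\[
H(t):=\big((-\Delta_\Sigma)^ke^{t\Delta_\Sigma}\phi,\phi\big),\qquad
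E(t):=\|\Lambda^{k-1/2}(1+t\Lambda^2)^{-L}\phi\|_2^2 .
\]

Let $e_j=\|\mathbf 1_{[2^j,2^{j+1})}(\Lambda)\phi\|_2^2$. For $s<k$ put
\[
N_s=\|(4^{js}e_j)_{j\ge0}\|_{\ell^q}\sim\|\phi\|^2_{B^s_{2,2q}},\qquad M_s=\|t^{k-s}m_u^{(k)}\|_{L^q_*},
\]
allowing the value $\infty$. Take $2L>k-s$ and write $v(y)=y^{k-s}(1+y)^{-2L}$. Then
\[
t^{k-s}H(t)\lesssim\sum_jv(t4^j)\,4^{js}e_j,\qquad t^{k-s}E(t)\lesssim\sum_jv(t4^j)\,4^{j(s-1/2)}e_j .
\]
All the terms in the spectral expansion of $H$ are nonnegative, so we also have $t^{k-s}H(t)\gtrsim4^{js}e_j$ when $j\ge1$ and $4^{-j-1}\le t\le4^{-j}$. From \eqref{compare} and Young's inequality we deduce
\begin{equation}\label{boot}
M_s\lesssim N_s,\qquad N_s\lesssim M_s+N_{s-1/2}.
\end{equation}
Suppose that $M_\alpha<\infty$. Then $M_s\le M_\alpha$ for all $s\le\alpha$. Since $\phi$ is a distribution, $N_s<\infty$ for sufficiently negative $s$. Finitely many applications of \eqref{boot} give $N_\alpha<\infty$. The equivalence in (1) follows from \eqref{boot} and \eqref{ehrling}, because $\|u\|_{L^2(B_1)}^2\lesssim m_u(1)\lesssim N_\alpha$.

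For (2), \eqref{compare} gives $|m_u^{(k)}(t)|\lesssim\|\phi\|_{H^k}^2$. Conversely, suppose that $m_u^{(k)}$ is bounded. Part (1) with $\alpha=k-1/2$ and $q=1$ shows that
\[
E(t)\le\|\phi\|^2_{H^{k-1/2}}\lesssim m_u(1)+\sup_{(0,1)}|m_u^{(k)}|.
\]
By \eqref{compare} the same bound holds for $H(t)$, which increases to $\|(-\Delta_\Sigma)^{k/2}\phi\|_2^2$ as $t\to0$.

Finally, let $u$ be an entire solution satisfying the condition in (1) or in (2). Then $m_u(t)=O(t^{-C})$ for some $C$. For $k\ge1$ this follows from Taylor's formula at $t=1$, and for $k=0$ from the monotonicity of $t^{-1/2}m_u(t)$. As $h_u(R)\le e\,m_u(R^{-2})$, the function $u$ is the extension of a distribution, and the preceding argument applies.
\hfill$\Box$

\medskip
For Proposition \ref{rate} we need an estimate of Bessel functions, also proved in the Appendix.

\begin{lemma}\label{bessel}
Let $\mu\ge0$ and $I_\mu(R)=\frac1R\int_0^RJ_\mu(r)^2r\,dr$. Then $|I_\mu(R)-1/\pi|\lesssim(1+\mu)/R$ for $R\ge2(1+\mu)$, uniformly in $\mu$. For fixed $\mu$,
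\[
I_\mu(R)=\frac1\pi-\frac{\cos(2R-\mu\pi)}{2\pi R}+O(R^{-2}),\qquad R\to\infty.
\]
\end{lemma}

\emph{Proof of Proposition \ref{rate}.}
Let $u=\E\phi$ with $\phi\in H^\alpha$, and let $\phi_\ell$ be the component of $\phi$ of degree $\ell$. By \eqref{FH},
\[
h_u(R)=(2\pi)^d\sum_\ell\|\phi_\ell\|_2^2\,I_{\mu(\ell)}(R).
\]
The functions $I_{\mu(\ell)}$ are uniformly bounded by \eqref{HW}. With $c=(2\pi)^d\|\phi\|_2^2/\pi$, Lemma \ref{bessel} bounds the integral in \eqref{ratecond} by a multiple of
\[
\sum_\ell\|\phi_\ell\|_2^2\int_1^\infty\min\Big(1,\frac{1+\ell}R\Big)R^{2\alpha-1}dR\lesssim\|\phi\|_{H^\alpha}^2 .
\]

Conversely, assume \eqref{ratecond}. By \eqref{mass} $m_u$ is finite, and since $\int_0^\infty\omega'=0$,
\[
t\,m_u'(t)=\int_0^\infty(h_u(R)-c)\,tR^2\omega'(tR^2)\frac{dR}R .
\]
Consequently
\[
\int_0^1t^{-\alpha}|m_u'(t)|\,dt\le\int_0^\infty s^{-\alpha}|\omega'(s)|\,ds\int_0^\infty|h_u(R)-c|R^{2\alpha-1}dR<\infty,
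\]
and Theorem \ref{modulus} with $k=1$ gives $u\in\W^{\alpha,2}$. The assertion about $\E1$ follows from the expansion in Lemma \ref{bessel} with $\mu=\mu(0)$.
\hfill$\Box$

\medskip
The negative part of Theorem \ref{growth} compares sums of bumps with different spacings. Fix $\alpha$, $p$ and an integer $M\ge1$ with $2M\ge|\alpha|$. Fix also a smooth $b\ge0$ on $[0,\infty)$, supported in $[0,1)$ and equal to $1$ near $0$. Given a large $\lambda$ and $4\le K\le\lambda/10$, let $\{\xi_j\}$ be a maximal $K/\lambda$-separated subset of $\Sp$. It has $\sim(\lambda/K)^n$ points. For signs $\eps_j=\pm1$ put
\[
b_j(\xi)=b(\lambda|\xi-\xi_j|),\quad f_j=\lambda^{-2M}\Lambda^{2M}b_j,\quad\phi_\eps=\sum_j\eps_jf_j,\quad V_{\lambda,K}=\Big(\sum_j|\E f_j|^2\Big)^{1/2}.
\]

\begin{lemma}\label{test}
For $\lambda\ge\lambda_0$ the following hold, with constants independent of $\lambda$ and $K$.
\begin{enumerate}
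\item $\|\phi_\eps\|_{H^{\alpha,p}}\sim\lambda^\alpha K^{-n/p}$ for every choice of signs.
\item $V_{\lambda,K}(x)\gtrsim(\lambda K)^{-n/2}$ for $\lambda/4\le|x|\le\lambda/2$.
\item If $-2M-n/2\le a\le0$, there is a choice of signs such that
\[
|\E\phi_\eps(x)|\lesssim\sqrt{\log\lambda}\,\big(\lambda^aK^{-n/2}+\lambda^{2a}\big)\jp x^{-n/2-a},\qquad x\in\R^d.
\]
\end{enumerate}
\end{lemma}

We postpone its proof to the Appendix.

\medskip
\emph{Proof of Theorem \ref{growth}.}
We first exhibit the growth norms. For $p=2$ and $\alpha=0$ we take $\|\cdot\|_A$. For $p=2$ and $\alpha<0$, Theorem \ref{modulus} with $k=0$ and $q=1$ shows that we can take the norm of $L^2(\jp x^{2\alpha-1}dx)$.

Now let $\alpha=0$ and $p>2$. For a continuous $g\ge0$ on the sphere put
\[
L_g(f)^2=\limsup_{R\to\infty}\frac1R\int_{B_R}|f(x)|^2g(x/|x|)\,dx,
\]
and define
\begin{equation}\label{Np}
\cN_p(f)=\|f\|_A+\sup\{L_g(f):\|g\|_{(p/2)'}\le1\}.
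\end{equation}
If $|f|\le\sum|f_j|$, then $L_g(f)\le\sum_{j\le J}L_g(f_j)+\|g\|_\infty^{1/2}\sum_{j>J}\|f_j\|_A$ for all $J$. So $\cN_p$ is a growth norm. For $\phi\in L^2$ we have the formula of Agmon and H\"ormander
\[
L_g(\E\phi)^2=(2\pi)^n\int_{\Sp}\big(|\phi(\theta)|^2+|\phi(-\theta)|^2\big)g(\theta)\,d\sigma(\theta).
\]
It follows from stationary phase when $\phi$ is smooth, and by density from \eqref{HW} in general. By this formula and the Hartman--Wilcox theorem, $\cN_p$ describes $\W^{0,p}$.

For the converse, suppose that $\cN$ describes $\W^{\alpha,p}$. We claim that
\begin{equation}\label{admissible}
\cN(\jp x^{-n/2-a})<\infty\qquad\text{if }a=0\ \text{ or }\ a>\alpha-n\max\Big(0,\frac1p-\frac12\Big).
\end{equation}
The functions $J_\mu$ and $J_{\mu+1}$ have no common positive zero, and $r(J_\mu^2+J_{\mu+1}^2)\to2/\pi$. So \eqref{FH} gives $\jp x^{-n/2}\lesssim|\E1|+\sum_{i=1}^d|\E Y_i|$, where the $Y_i$ are the coordinate functions. This settles the case $a=0$.

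By Khintchine's inequality, $V_{\lambda,K}$ is bounded pointwise by a multiple of the average of $|\E\phi_\eps|$ over all signs. Hence $\cN(V_{\lambda,K})\lesssim\lambda^\alpha K^{-n/p}$ by Lemma \ref{test}(1). Let $\lambda$ run over the powers of $2$ above $\lambda_0$. Take $K=4$ if $p\ge2$, and $K=\lambda/10$ if $p<2$. By Lemma \ref{test}(2),
\[
\jp x^{-n/2-a}\lesssim\jp x^{-n/2}+\sum_\lambda\lambda^{-a}K^{n/2}V_{\lambda,K}(x).
\]
The series $\sum_\lambda\lambda^{\alpha-a}K^{n(1/2-1/p)}$ converges in the second range of \eqref{admissible}, and the claim follows.

Take $a$ as in \eqref{admissible}, with $a\le0$. Applying $\cN$ to the estimate in Lemma \ref{test}(3), we get for all $\lambda\geq\lambda_0$ and $4\le K\le\lambda/10$
\begin{equation}\label{constraint}
\lambda^\alpha K^{-n/p}\lesssim\sqrt{\log\lambda}\,\big(\lambda^aK^{-n/2}+\lambda^{2a}\big).
\end{equation}
This fails as $\lambda\to\infty$ in each of the following cases.
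\begin{itemize}
\item If $\alpha>0$, take $a=0$ and $K=4$.
\item If $\alpha\le0$ and $p<2$, take $a$ slightly smaller than $\alpha$ and $K=4$.
\item If $\alpha<0$ and $p>2$, take $K=\lambda^\eta$ with $0<\eta<\min(1,|\alpha|p/n)$. Then $\alpha-\eta n/p>\max(\alpha-\eta n/2,\,2\alpha)$, so \eqref{constraint} fails for $a$ slightly larger than $\alpha$.
\end{itemize}
These are all the pairs excluded in the statement.
\hfill$\Box$

\medskip
\emph{Proof of Theorem \ref{HWp}.}
The case $p=2$ is the Hartman--Wilcox theorem, and $p<2$ is excluded by Theorem \ref{growth}. Let $p>2$. By H\"older's inequality the norm \eqref{Np} satisfies $\cN_p(u)\lesssim\|u\|_{A,p}$. So we only have to decide whether
\begin{equation}\label{Ap}
\|\E\phi\|_{A,p}\lesssim\|\phi\|_p .
\end{equation}

Suppose first that $d=2$, and identify the circle with $\R/2\pi\mathbb Z$. Splitting $(0,R)$ dyadically, it is enough to show that
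\begin{equation}\label{dyadic}
\Big\|\Big(\int_R^{2R}\Big|\int_{-\pi}^\pi e^{-ir\cos\tau}\phi(\cdot-\tau)\,d\tau\Big|^2dr\Big)^{1/2}\Big\|_p\lesssim\|\phi\|_p
\end{equation}
uniformly in $R$. This is trivial for $R\le1$. For $R>1$ let $\delta_j=2^jR^{-1/2}$. Take a finite smooth partition of unity $1=\sum_{j\ge0}\chi_j(\tau)$, over those $j$ with $\delta_j\le2$, such that $|\chi_j^{(m)}|\lesssim\delta_j^{-m}$. We require $|\sin\tau|\le2\delta_j$ on the support of $\chi_j$, and also $|\sin\tau|\ge\delta_j/2$ there if $j\ge1$. Put $\kappa_{j,r}(\tau)=e^{-ir\cos\tau}\chi_j(\tau)$. Let $P_j$ be the multiplier $\beta(\ell/R\delta_j)$, where $\beta\in C_c^\infty(\R\setminus\{0\})$ equals $1$ for $1/4\le|s|\le8$.

For $R\le r\le2R$ we claim that
\begin{equation}\label{errors}
\|\kappa_{0,r}\|_1\lesssim R^{-1/2},\qquad\|(I-P_j)\kappa_{j,r}\|_1\lesssim2^{-j}R^{-1/2}\quad(j\ge1).
\end{equation}
The first bound is clear. If $\beta(\ell/R\delta_j)\ne1$, then $|r\sin\tau-\ell|\gtrsim R\delta_j+|\ell|$ on the support of $\chi_j$, and two integrations by parts give $|\widehat{\kappa_{j,r}}(\ell)|\lesssim\delta_j(4^j+\delta_j|\ell|)^{-2}$. Hence $\|(I-P_j)\kappa_{j,r}\|_2\lesssim\delta_j^{1/2}4^{-j}$. By the Cauchy--Schwarz inequality the $L^1$ norm over $\{|\sin\tau|\le4\delta_j\}$ is $O(\delta_j4^{-j})$. On the complement only $P_j\kappa_{j,r}$ contributes. It satisfies the same bound, since the kernel of $P_j$ has mass $O(1/(R\delta_j^2))=O(4^{-j})$ outside $[-\delta_j,\delta_j]$. This proves \eqref{errors}.

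By the inequalities of Minkowski and Young, the kernels in \eqref{errors} contribute $O(\|\phi\|_p)$ to \eqref{dyadic}. What is left is
\[
U(r,\theta)=\int_{-\pi}^\pi e^{-ir\cos\tau}\sum_{j\ge1}\chi_j(\tau)P_j\phi(\theta-\tau)\,d\tau .
\]
We substitute $s=\cos\tau$ on each half circle and use Plancherel's theorem in $r$, as in \cite{BN}. The supports of the $\chi_j$ have bounded overlap, so
\[
\int_\R|U(r,\theta)|^2dr\lesssim\sum_{j\ge1}\frac1{\delta_j}\int_{|\sin\tau|\le2\delta_j}|P_j\phi(\theta-\tau)|^2d\tau .
\]
Integrate this against $g\ge0$ with $\|g\|_{(p/2)'}=1$. If $\mathcal M$ denotes the Hardy--Littlewood maximal operator, the result is at most a multiple of
\[
\int\sum_j|P_j\phi(\theta)|^2\big(\mathcal Mg(\theta)+\mathcal Mg(\theta+\pi)\big)d\theta\lesssim\|\phi\|_p^2,
\]
by the Littlewood--Paley inequality and the maximal theorem. This proves \eqref{dyadic}.

Suppose now that $d\ge3$ and that \eqref{Ap} holds. Given $f\in C_c^\infty(\R^n)$ and a large $R$, put $\xi(z)=(R^{-1/2}z,\sqrt{1-|z|^2/R})$. Define $\phi_R$ by $\phi_R(\xi(z))=f(z)$ on the upper hemisphere and by zero elsewhere. As $R\to\infty$,
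\[
R^{n/2}e^{iRs}\,\E\phi_R(Rs\,\xi(y))\longrightarrow\int_{\R^n}e^{is|y-z|^2/2}f(z)\,dz .
\]
We restrict the radial integral in \eqref{Ap} to $R/3\le r\le R$, write $r=Rs$ and $t=1/s$, and use Fatou's lemma. This gives
\begin{equation}\label{schr}
\Big\|\Big(\int_1^3|e^{it\Delta/2}f|^2dt\Big)^{1/2}\Big\|_{L^p(\R^n)}\lesssim\|f\|_{L^p(\R^n)}.
\end{equation}
Besicovitch sets are known to obstruct estimates of this kind when $n\ge2$; see Lee, Rogers and Seeger \cite{LRS}. We include a short argument, which follows Fefferman \cite{Fe}.

By randomization \eqref{schr} extends to $\ell^2$-valued functions. Apply it to $e^{iL\omega_j\cdot y}f_j(y/L)$, where the $\omega_j$ are unit vectors. At the point $Ly$ the evolution of this function has modulus $|(e^{it\Delta/(2L^2)}f_j)(y-t\omega_j)|$. Letting $L\to\infty$, we obtain
\begin{equation}\label{kakeya}
\Big\|\sum_j\int_1^3|f_j(\cdot-t\omega_j)|^2dt\Big\|_{p/2}\lesssim\Big\|\sum_j|f_j|^2\Big\|_{p/2},
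\end{equation}
for finite families of test functions and then, by density, of functions in $L^p$.

For every $\eps>0$ there are finitely many plane rectangles $R_j$, of length $1$ in directions $\omega_j$, such that $\sum|R_j|=1$, $|\bigcup R_j|<\eps$, and the translates $R_j-2\omega_j$ are disjoint \cite[Chapter X, \S1]{St}. Replace $R_j$ by $R_j\times[0,1]^{n-2}$ and let $f_j=\mathbf 1_{R_j-2\omega_j}$. The right side of \eqref{kakeya} equals $1$. The left side is at least $\|\sum\mathbf 1_{R_j}\|_{p/2}\ge\eps^{-(1-2/p)}$. For small $\eps$ this is a contradiction.
\hfill$\Box$

\section{Appendix}

Here we prove the three lemmas of Section 2.

\medskip
\emph{Proof of Lemma \ref{symbol}.}
Away from the diagonal the kernel and all its derivatives are $O(t^L)$ for every $L$. So we may work in a convex chart and multiply the kernel by $\chi(x)\tilde\chi(y)$, where $\tilde\chi=1$ near the support of $\chi$. Let $c(t,x,y)$ be the product of these cutoffs, of $b$ and of the density of $\sigma$. By Taylor's formula $\rho(x,x+z)=z\cdot\Gamma(x,z)z$ with $\Gamma$ smooth. Writing $t=h^2$ and $z=hw$, with $0<|h|\le1$, we find that the symbol of $T_t$ is $A(h,x,h\zeta)$, where
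\[
A(h,x,\zeta)=\int_{\R^n}F\big(w\cdot\Gamma(x,hw)w\big)\,c(h^2,x,x+hw)\,e^{iw\cdot\zeta}dw .
\]
On the support of the integrand $w\cdot\Gamma(x,hw)w\gtrsim|w|^2$. Therefore $A$ is a smooth function of $h\in[-1,1]$ and $x$, with values in the Schwartz class in $\zeta$. We can write $A=A(0,x,\zeta)+hB(h,x,\zeta)$ with $B$ of the same kind, and $A(0,x,\zeta)=\chi(x)a^0(x,\zeta)$.

Put $g_0(h)=A(0,x,h\zeta)$ and $g_1(h)=hB(h,x,h\zeta)$. Their sum depends only on $h^2$, and $a^0$ is even in $\zeta$. So both functions are even in $h$. Each derivative in $\zeta$ produces a factor $h$. Each derivative in $h$ either removes a factor $h$ or costs at most a factor $\jp\zeta$. Since $|h|=\jp\zeta^{-1}(|h|\jp\zeta)$, we get for $i=0,1$ and every $L$
\begin{equation}\label{hder}
|\partial_h^j\partial_x^\beta\partial_\zeta^\gamma g_i|\lesssim\jp\zeta^{j-i-|\gamma|}(1+|h|\jp\zeta)^{-L}.
\end{equation}

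We now convert to $\partial_t=(2h)^{-1}\partial_h$. If $g$ is smooth and even, so is $h^{-1}g'(h)=\int_0^1g''(sh)\,ds$. By iteration,
\[
|(h^{-1}\partial_h)^kg(h)|\le\sup_{|s|\le|h|}|g^{(2k)}(s)|.
\]
We use this when $|h|\jp\zeta\le1$. When $|h|\jp\zeta>1$ we write $(h^{-1}\partial_h)^k=\sum_{j\le k}c_jh^{j-2k}\partial_h^j$ and use $|h|^{j-2k}\le\jp\zeta^{2k-j}$. In both cases \eqref{hder} shows that $\partial_t^kg_i$ satisfies \eqref{class} with $m=2k-i$.
\hfill$\Box$

\medskip
\emph{Proof of Lemma \ref{bessel}.}
The function $y=\sqrt r\,J_\mu(r)$ solves $y''+qy=0$ with $q=1-(\mu^2-\frac14)/r^2$. For $r\ge2(1+\mu)$ we have $q\sim1$, and $W=y^2+(y')^2/q$ satisfies $|W'|\le|q'|W/q$. As $W\to2/\pi$ at infinity, $W(R)=2/\pi+O((1+\mu)^2R^{-2})$ in this range. In particular $y$ and $y'$ are uniformly bounded there. Lommel's integral now gives
\[
I_\mu(R)=\frac12\Big[\Big(1-\frac{\mu^2}{R^2}\Big)y^2+\Big(y'-\frac y{2R}\Big)^2\Big]
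=\frac1\pi-\frac{yy'}{2R}+O\Big(\frac{(1+\mu)^2}{R^2}\Big),
\]
with $y$ and $y'$ evaluated at $R$. This proves the first assertion. For fixed $\mu$ the classical asymptotics of $J_\mu$ and $J_\mu'$ give $yy'=\pi^{-1}\cos(2R-\mu\pi)+O(1/R)$, which proves the second.
\hfill$\Box$

\medskip
\emph{Proof of Lemma \ref{test}.}
Since $\Lambda^{2M}$ is a differential operator, the $f_j$ are supported in disjoint caps of radius $1/\lambda$, of total measure $\sim K^{-n}$. Their derivatives of order $m$ are $O(\lambda^m)$. We write $V=V_{\lambda,K}$, and denote by $|x\wedge\xi|$ the distance from $x$ to the line $\R\xi$.

(1) For $1<r<\infty$ the bound $\|\phi_\eps\|_{H^{s,r}}\lesssim\lambda^sK^{-n/r}$ is immediate when $s=\pm2M$. It follows for $|s|\le2M$ by interpolation. Next, $\|\Lambda b_j\|_2\gtrsim\lambda\|b_j\|_2$, so Jensen's inequality for the spectral measure gives $\|f_j\|_2\gtrsim\|b_j\|_2$. Thus
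\[
K^{-n}\lesssim\|\phi_\eps\|_2^2\le\|\phi_\eps\|_{H^{\alpha,p}}\|\phi_\eps\|_{H^{-\alpha,p'}}\lesssim\|\phi_\eps\|_{H^{\alpha,p}}\,\lambda^{-\alpha}K^{-n/p'},
\]
which is the lower bound.

(2) Moving $\Lambda^{2M}$ onto the exponential, we have
\begin{equation}\label{bump}
\E f_j(x)=\lambda^{-2M}\int_{\Sp}b_j(\xi)\big(|x\wedge\xi|^{2M}+O(\jp x^{2M-1})\big)e^{-ix\cdot\xi}d\sigma(\xi).
\end{equation}
Let $\lambda/4\le|x|\le\lambda/2$. On the support of $b_j$ we have $|x\cdot(\xi-\xi_j)|\le1/2$. So, for large $\lambda$, $|\E f_j(x)|\gtrsim\lambda^{-n}$ whenever $|x\wedge\xi_j|\ge|x|/2$. The caps of radius $K/\lambda\le1/10$ around these $\xi_j$ cover $\{\xi:|x\wedge\xi|\ge3|x|/5\}$. Hence there are $\gtrsim(\lambda/K)^n$ such indices, and $V(x)^2\gtrsim(\lambda K)^{-n}$.

(3) Put $\gamma=n/2+a\in[-2M,n/2]$ and $D=\lambda^aK^{-n/2}+\lambda^{2a}$. We first show that
\begin{equation}\label{Vbound}
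\jp x^\gamma V(x)\lesssim D,\qquad|x|\le\lambda^2 .
\end{equation}
If $|x|\le\lambda$, then \eqref{bump} gives $V(x)\lesssim(\lambda K)^{-n/2}(\jp x/\lambda)^{2M}$, and \eqref{Vbound} follows since $\gamma+2M\ge0$.

Let $\lambda\le|x|\le\lambda^2$. Rotate $\xi_j$ to the north pole and write $\xi=(w/\lambda,\sqrt{1-|w|^2/\lambda^2})$. The derivatives of positive order of $x_d\sqrt{1-|w|^2/\lambda^2}$ are bounded for $|w|\le1$. Integration by parts in $w$ therefore gives
\[
|\E f_j(x)|\lesssim\lambda^{-n}(1+|x\wedge\xi_j|/\lambda)^{-n}.
\]
The number of $j$ with $|x\wedge\xi_j|\le2^i\lambda$ is $\lesssim1+(2^i\lambda^2/(K|x|))^n$. Summing over $i\ge0$, we get $V(x)\lesssim\lambda^{-n}+(K|x|)^{-n/2}$. Hence
\[
\jp x^\gamma V(x)\lesssim\lambda^{\gamma-n}+\lambda^{2\gamma-n}+\lambda^aK^{-n/2}\lesssim D,
\]
where we used $a\le0$ and $K\le\lambda$. This proves \eqref{Vbound}.

On $\{|x|\le\lambda^2\}$ the gradient of $\jp x^\gamma\E\phi_\eps$ is $O(\lambda^n)$ for all signs. Take a $\lambda^{2a-n}$-net of this ball, with $O(\lambda^{C})$ points. By \eqref{Vbound}, Hoeffding's inequality and a union bound, some choice of signs satisfies $\jp x^\gamma|\E\phi_\eps(x)|\lesssim\sqrt{\log\lambda}\,D$ on the net. As $\lambda^{2a}\le D$, the same holds on the whole ball.

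Finally let $|x|\ge\lambda^2$. The derivatives of order $m$ of $\phi_\eps$ are then $O(|x|^{m/2})$. Split the sphere smoothly into two caps of radius $\sim|x|^{-1/2}$ around $\pm x/|x|$ and the regions at distance $\sim2^i|x|^{-1/2}$ from these points, $i\ge1$. The caps contribute $O(|x|^{-n/2})$ to $\E\phi_\eps(x)$. The $i$-th region has measure $O(2^{in}|x|^{-n/2})$, and the gradient of the phase has size $2^i|x|^{1/2}$ there. So each integration by parts gains $2^{-i}$. After $n+1$ of them we can sum in $i$ and obtain $|\E\phi_\eps(x)|\lesssim|x|^{-n/2}$ for all signs. Therefore $\jp x^\gamma|\E\phi_\eps(x)|\lesssim|x|^a\le\lambda^{2a}\le D$.
\hfill$\Box$

\end{document}
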